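# Efficiency Loss in a Cost Sharing Game: The Case of a Balanced Budget

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a game in which $R$ users request rates from a link with a convex cost, and a cost sharing rule divides exactly that cost among them. The serial rule is known to retain a fraction $1/R$ of the maximal aggregate surplus at a Nash equilibrium, and a fraction of order $1/\log R$ for special costs. We determine the best asymptotic guarantee over all rules whose charges are nonnegative and convex in a user's own request. We construct a rule that retains a fraction $(1-o(1))/\ln R$ for every differentiable, convex, superlinear cost, on a single link or in a network. Conversely, for each such cost no rule guarantees more than $O(1/\log R)$, and the leading constant $1$ is optimal whenever the cost has unbounded elasticity. We also find the optimal constant for monomial costs. In the quadratic case it is approximately $2.455$, compared with $2$ for the serial rule.

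Many congestible facilities belong to the people who use them. Examples include a link leased by a consortium and a computing cluster shared by several departments. The users must cover the cost of the facility, and there is no outside owner to absorb a profit. Charges should therefore add up to the cost exactly. When the cost is strictly convex, this rules out marginal cost pricing, which collects too much.

The standard model of this situation is the *demand game* [10, 14]. Each user requests a rate and receives it, and a *cost sharing rule* divides the cost of the total rate. The *guarantee* of a rule is the worst case ratio of the aggregate surplus at a Nash equilibrium to the maximal aggregate surplus, over all concave utility functions.

The closest earlier work is that of Moulin [8], who evaluated the average cost, incremental, and serial rules. With $R$ users, the average cost and serial rules guarantee $1/R$ for every convex cost. For quadratic cost, the serial rule has a guarantee of order $1/\log R$, while the other two have guarantees of order $1/R$. This comparison extends to convex or concave marginal costs of bounded elasticity. Harks and Miller [2] evaluated several specific rules in networks. Moulin [9] showed that full efficiency is possible if one allows negative charges and, for general costs, an unbalanced budget.

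These results leave open the problem of finding the best budget balanced rule. Can some rule keep a constant fraction of the surplus as $R$ grows, even for quadratic cost? And can $1/R$ be improved for general smooth costs? To our knowledge, neither question has been answered. We answer both for rules whose charges are nonnegative and convex in the user's own request, a class that contains the three rules above. For every differentiable, convex, superlinear cost, the best guarantee is $\Theta(1/\log R)$. In the worst case over such costs it is $(1+o(1))/\ln R$.

Our method comes from Johari, Mannor, and Tsitsiklis [4], who built on [5] to show that a proportional mechanism with marginal cost prices retains a fraction $4\sqrt2-5$ of the surplus. They replace utilities by their tangents at the equilibrium, pass to a piecewise linear worst case, and treat a network one link at a time. The first of these reductions also underlies [2, 8]. We use all three for design. The first turns the guarantee into a differential inequality for an unknown rule. We solve that inequality for piecewise linear costs and superpose the solutions. Integrating the same inequality against a distribution of requests gives a bound on all rules.

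The paper is organized as follows. Section 1 gives the model. Section 2 derives the differential inequality and defines our rule, and Section 3 proves its guarantee. Section 4 bounds the guarantee of every rule, and shows that differentiability of the cost cannot be dropped. Section 5 finds the exact constant for monomial costs. Section 6 treats networks, and Section 7 concludes.

# 1 Background

A link is shared by $R\ge2$ users. User $r$ requests a rate $d_r\ge0$ and obtains utility $U_r(d_r)$. We write $\mathbf d=(d_1,\dots,d_R)$ and $f=\sum_r d_r$. The link incurs a cost $C(f)$.

**Assumption 1** *Each $U_r$ is concave, nondecreasing, and continuous on $[0,\infty)$, with $U_r(0)\ge0$.*

**Assumption 2** *The function $C$ is convex, nondecreasing, and continuously differentiable on $[0,\infty)$, with $C(0)=0$ and $C'(f)\to\infty$ as $f\to\infty$.*

No condition is placed on the curvature of $C'$. The benchmark is the following problem.

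*SYSTEM*:

$$\text{maximize}\quad \text{surplus}(\mathbf d)\triangleq\sum_rU_r(d_r)-C(f)\qquad\text{subject to}\quad \mathbf d\ge0.\tag{1}$$

An optimal solution $\mathbf d^S$ exists, because the cost eventually outgrows any concave utility. If the utilities are linear and their largest slope is $\alpha$, the optimal value is

$$C^*(\alpha)\triangleq\max_{y\ge0}\,\big(\alpha y-C(y)\big).$$

A *rule* $\xi$ assigns a charge $\xi_r(\mathbf d)$ to each user. All rules in this paper satisfy the next assumption.

**Assumption 3** *Each $\xi_r$ is nonnegative, Borel measurable, convex in $d_r$, and zero when $d_r=0$. Moreover, for all $\mathbf d\ge 0$:*

$$\sum_r\xi_r(\mathbf d)=C(f).\tag{2}$$

Convexity makes each user's optimization problem concave, and is the usual route to existence of an equilibrium.

Let $p_r(\mathbf d)$ be the right derivative of $\xi_r$ with respect to $d_r$. We call it the *marginal price* of user $r$. Convexity and (2) give:

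$$0\le\xi_r(\mathbf d)\le d_rp_r(\mathbf d),\qquad 0\le p_r(\mathbf d)\le C(f+1).\tag{3}$$

Throughout, $H_R=\sum_{n=1}^R1/n$ and $t^+=\max\{t,0\}$.

# 2 The Single Link Game

Let $\mathbf d_{-r}$ denote the requests of the users other than $r$. A vector $\mathbf d$ is a *Nash equilibrium* if, for each $r$, the request $d_r$ maximizes $U_r(t)-\xi_r(t,\mathbf d_{-r})$ over $t\ge0$.

The *guarantee* $\rho(\xi)$ is the largest $\rho\in[0,1]$ such that

$$\text{surplus}(\mathbf d)\ge\rho\cdot\text{surplus}(\mathbf d^S)$$

for all utilities satisfying Assumption 1 and all Nash equilibria $\mathbf d$. (The value $\rho=0$ always qualifies, since any user can request zero.) Our object of study is

$$\rho^*(R,C)\triangleq\sup_\xi\rho(\xi).$$

## 2.1 Existence and Linearization of Nash Equilibria

Call a rule *regular* if each $\xi_r$ is continuous in $\mathbf d$, differentiable in $d_r$, and at least $C(d_r)$. The rules we construct are regular. Our impossibility results do not assume regularity.

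**Proposition 1** *Suppose Assumptions 1-3 hold and $\xi$ is regular. Then a Nash equilibrium exists.*

*Proof.* Since $\xi_r(\mathbf d)\ge C(d_r)$, there is a bound $M$ such that any request above $M$ is strictly worse than zero, whatever the others do. Rosen's theorem [13] gives an equilibrium in any game whose strategy sets are nonempty, compact, convex subsets of Euclidean spaces, and whose payoffs are jointly continuous and concave in each player's own strategy. Apply it with strategy sets $[0,M]$. The result is also an equilibrium of the unrestricted game. □

Define:

$$S(\mathbf d)\triangleq\sum_rd_rp_r(\mathbf d)-C(f),\qquad P(\mathbf d)\triangleq\max_rp_r(\mathbf d).$$

The next proposition is the linearization argument of [4, 5], in the form appropriate to cost sharing; see also [2, 8].

**Proposition 2** *Suppose Assumptions 2 and 3 hold, and let $\rho\in[0,1]$. If $\rho(\xi)\ge\rho$, then:*

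$$S(\mathbf d)\ge\rho\,C^*(P(\mathbf d)),\qquad\text{for all }\mathbf d\ge0.\tag{4}$$

*Conversely, if $\xi$ is regular and (4) holds, then $\rho(\xi)\ge\rho$.*

*Proof.* Fix $\mathbf d$, and give user $r$ the linear utility of slope $p_r(\mathbf d)$. By convexity of the charges, $\mathbf d$ is a Nash equilibrium. Its surplus is $S(\mathbf d)$, and the maximal surplus is $C^*(P(\mathbf d))$. This proves (4).

For the converse, let $\mathbf d$ be a Nash equilibrium for arbitrary utilities. For $z\ge0$ and $0<t\le1$, concavity and the equilibrium condition give:

$$t\big(U_r(z)-U_r(d_r)\big)\le\xi_r\big(d_r+t(z-d_r),\mathbf d_{-r}\big)-\xi_r(\mathbf d).$$

Dividing by $t$ and letting $t\to0$, we obtain:

$$U_r(z)\le u_r+p_r(\mathbf d)z,\qquad\text{where }u_r\triangleq U_r(d_r)-p_r(\mathbf d)d_r.\tag{5}$$

Taking $z=0$ shows that $u_r\ge0$. By definition, $\text{surplus}(\mathbf d)=\sum_ru_r+S(\mathbf d)$. By (5), $\text{surplus}(\mathbf d^S)\le\sum_ru_r+C^*(P(\mathbf d))$. The claim now follows from (4). □

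**Example 1 (The Serial Rule)** Let $Q(t)=\sum_s\min\{d_s,t\}$. The serial rule [10] charges $\xi_r(\mathbf d)=\int_0^{d_r}C'(Q(t))\,dt$, so that $p_r(\mathbf d)=C'(Q(d_r))$.

If $C(f)=f^2/2$ and $d_1\ge\dots\ge d_R$, then $S=\frac12\sum_r(2r-1)d_r^2$ and $C^*(P)=f^2/2$. By the Cauchy-Schwarz inequality, the guarantee is $\big(\sum_r1/(2r-1)\big)^{-1}\sim2/\ln R$; cf. [8].

If instead $C(f)=e^f-1$, let one user request $M+\Delta$ and the others $M$. Then $S\le e^f(M+\Delta+RMe^{-\Delta})$ and $C^*(P)\ge e^f(f-1)$. Letting $M\to\infty$ and then $\Delta\to\infty$ shows that the guarantee is at most $1/R$.

## 2.2 The Three-Phase Rule

Let $\mu$ be the measure on $(0,\infty)$ with $\mu((0,t])=C'(t)-C'(0)$. It is finite on bounded sets and has no atoms. We have:

$$C(f)=C'(0)f+\int(f-a)^+\,d\mu(a).\tag{6}$$

Sharing the cost $(f-a)^+$ amounts to rationing $a$ free units. This correspondence is familiar from the axiomatic theory of cost sharing [7]. We ration by running an imaginary server, of unit speed, for $a$ units of time.

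Fix a parameter $m\ge0$. Given $a>0$, put

$$h=\frac{a}{H_R+m}.$$

Given $\mathbf d$, call an integer $n\in\{1,\dots,R\}$ *supported* if at least $n$ users have $d_r>h/n$. Let $N$ be the largest supported integer, with $N=1$ if there is none, and put $\ell=h/N$. For an ordering $\pi$ of the users, the server works as follows.

1. It serves all unfinished users at equal speeds, until each user $r$ has received $\min\{d_r,\ell\}$.
2. It visits the users in the order $\pi$, and raises the service of each user $r$ to $\min\{d_r,h\}$.
3. It visits the users in the order $\pi$ again, and completes their requests.

Let $T_r^{a,\pi}(\mathbf d)$ be the first time at which user $r$ has received $d_r$. With $\pi$ uniformly random, let

$$q_r^a(\mathbf d)=\Pr\big(T_r^{a,\pi}(\mathbf d)>a\big).$$

The *three-phase rule* is the deterministic, symmetric rule given by:

$$p_r(\mathbf d)=C'(0)+\int q_r^a(\mathbf d)\,d\mu(a),\qquad \xi_r(\mathbf d)=\int_0^{d_r}p_r(t,\mathbf d_{-r})\,dt.\tag{7}$$

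Phase 1 is the service discipline behind the serial rule [10, 14], and the random order is that of the Shapley-Shubik rule [15]. The choice of $N$ is borrowed from the equal-split mechanism of [11], also used for profit extraction in auctions [1].

**Proposition 3** *Suppose Assumption 2 holds. Then the three-phase rule satisfies Assumption 3 and is regular, and its marginal prices are given by (7).*

*Proof.* We first show that $p_r$ is continuous. Write $s\prec r$ if $s$ precedes $r$ in $\pi$. Then:

$$T_r^{a,\pi}(\mathbf d)=\begin{cases}\sum_s\min\{d_s,d_r\},&d_r\le\ell;\\[2pt] d_r+\sum_{s\prec r}\min\{d_s,h\}+\sum_{s\succ r}\min\{d_s,\ell\},&\ell<d_r\le h;\\[2pt] d_r+\sum_{s\prec r}d_s+\sum_{s\succ r}\min\{d_s,h\},&d_r>h.\end{cases}\tag{8}$$

Fix $\mathbf d$. Only finitely many $a$ satisfy $d_s=h/n$ for some $s$ and some $n\le R$. For every other $a$, the level $\ell$ is constant near $\mathbf d$, and (8) is continuous at $\mathbf d$.

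If $d_r>0$, then as a function of $a$, (8) consists of finitely many affine pieces with positive intercepts. Hence $T_r^{a,\pi}(\mathbf d)=a$ for only finitely many $a$. If $d_r=0$, this equality never holds. Thus $q_r^a$ is constant near $\mathbf d$ for all but finitely many $a$. Since $q^a_r$ vanishes when $a\ge f$ and $\mu$ has no atoms, dominated convergence shows that $p_r$ is continuous. It follows that $\xi_r$ is continuous, with derivative $p_r$ in $d_r$.

Next, let $0<t\le d_r$. We claim that $T_r^{a,\pi}(t,\mathbf d_{-r})$ is the first time at which user $r$ has received $t$ in the schedule for $\mathbf d$. Lowering a request cannot increase $N$, so it cannot decrease $\ell$. If $t\le\ell(\mathbf d)$, both times therefore equal $t+\sum_{s\ne r}\min\{d_s,t\}$. If $t>\ell(\mathbf d)$, then $N(\mathbf d)$ is supported at both vectors. In that case $\ell$ is unchanged, and the two schedules agree until user $r$ has received $t$. This proves the claim.

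By the claim, $q_r^a$ is nondecreasing in $d_r$, so $\xi_r$ is convex in $d_r$. The claim also shows that $\int_0^{d_r}q_r^a(t,\mathbf d_{-r})\,dt$ is the expected amount of $d_r$ that is unserved at time $a$. The server never idles while work remains, so these amounts sum to $(f-a)^+$. Integrating over $a$ and using (6) gives (2).

Finally, $q_r^a(\mathbf d)=1$ for $a<d_r$. Hence $p_r(\mathbf d)\ge C'(d_r)$, and $\xi_r(\mathbf d)\ge C(d_r)\ge0$. □

# 3 Efficiency Loss: The Single Link Case

We now prove that the three-phase rule loses only a logarithmic factor, uniformly over cost functions.

**Theorem 4** *Suppose Assumptions 1 and 2 hold. Let $\mathbf d$ be a Nash equilibrium under the three-phase rule with $m=2\sqrt{H_R}$. Then:*

$$\text{surplus}(\mathbf d)\ge\frac{1}{(\sqrt{H_R}+2)^2}\cdot\text{surplus}(\mathbf d^S).\tag{9}$$

*With $m=0$, the same inequality holds with the factor $1/(2H_R)$.*

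*Proof.* Put $\theta=1+4/m$ if $m>0$, and $\theta=2$ if $m=0$. In both cases the claimed factor equals $\rho=1/(\theta(H_R+m))$. By Propositions 2 and 3, it suffices to prove (4). Fix any $\mathbf d\ge0$, and omit it from the notation. There are four steps:

1. We reduce (4) to an inequality for the costs $(f-a)^+$.
2. We express that inequality in terms of the service given to unfinished users.
3. We show that a random order treats all users nearly alike.
4. We bound the service given to unfinished users from below.

*Step 1: It suffices to show that, for all $a>0$:*

$$S^a\triangleq\sum_rd_rq_r^a-(f-a)^+\ \ge\ \frac h\theta\,\max_rq_r^a.\tag{10}$$

Note that $h/\theta=\rho a$. Choose $s$ with $p_s=P$. Since $0\le q_s^a\le1$, we have $q_s^ay-(y-a)^+\le aq_s^a$ for every $y\ge0$. By (6) and (7):

$$C^*(P)=\max_{y\ge0}\int\big(q_s^ay-(y-a)^+\big)\,d\mu(a)\le\int aq_s^a\,d\mu(a).$$

Also $S=\int S^a\,d\mu(a)$. Thus (10) implies (4).

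From now on we fix $a$ and drop the superscripts on $q_r$ and $T_r$. Both sides of (10) vanish if $f\le a$, so we assume $f>a$.

*Step 2: The quantity $S^a$ is the expected service received by users who are unfinished at time $a$.* Let $z_r$ be the service that user $r$ has received by time $a$. For every ordering, $f-a=\sum_{r:T_r>a}(d_r-z_r)$. Taking expectations:

$$S^a=\mathbb E\sum_{r:T_r>a}z_r.\tag{11}$$

*Step 3: Compare two users in a random order.* We need the following lemma.

**Lemma 5** *Finitely many items, of sizes $w_r\in(0,h]$, are placed in uniformly random order. Let $\sigma_r$ be the total size of the items preceding $r$, and let $D>0$. Then for any items $r$ and $s$:*

$$\Pr(\sigma_s<D)\le2\Pr(\sigma_r<D).$$

*If $b\triangleq\sum_rw_r-D$ is positive, the factor $2$ may be replaced by $1+4h/b$.*

*Proof of Lemma.* Assume $r\ne s$. Let $E$ be the event that $r$ precedes $s$ and $\sigma_s<D\le\sigma_s+w_s$.

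Take an order with $\sigma_s<D$ that is not in $E$, and exchange $r$ and $s$. If $s$ preceded $r$, the total size now preceding $r$ is the old value $\sigma_s<D$. Otherwise it is $\sigma_s-w_r+w_s$, which is less than $D$ because the order was not in $E$. The exchange is injective, so:

$$\Pr(\sigma_s<D)\le\Pr(\sigma_r<D)+\Pr(E).\tag{12}$$

Since $E$ implies $\sigma_r<D$, the first assertion follows.

We record a consequence. Consider any collection of items with sizes in $(0,h]$ and total size $W$. The items with $\sigma_r<h$ have total size at most $2h$. Applying the first assertion with threshold $h$ gives, for every item $s$ of the collection:

$$\frac W2\Pr(\sigma_s<h)\le\sum_rw_r\Pr(\sigma_r<h)\le2h.\tag{13}$$

To bound $\Pr(E)$, reveal the order one item at a time. Stop as soon as the revealed items include $r$ and have total size at least $D-h$. Let $F$ be the event that, at this moment, $s$ is unrevealed and the revealed size is less than $D$. On $E$, the items preceding $s$ include $r$ and have total size in $[D-h,D)$. Hence $E\subseteq F\subseteq\{\sigma_r<D\}$.

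Condition on a revealed sequence for which $F$ holds. The remaining items are in uniformly random order, and their total size exceeds $b$. For $E$ to occur, those that precede $s$ must have total size less than $h$. By (13), this has probability at most $4h/b$. Thus $\Pr(E)\le(4h/b)\Pr(\sigma_r<D)$, and (12) completes the proof. □

*Step 4: Prove (10).* Let $\tau$ be the time at which Phase 1 ends. No integer $n>N$ is supported, so for such $n$ the $n$th largest request is at most $h/n$. Therefore:

$$\tau=\sum_r\min\{d_r,\ell\}\le N\ell+\sum_{n=N+1}^R\frac hn\le hH_R.$$

In particular, $b\triangleq a-\tau\ge mh\ge0$.

Let $A=\{r:d_r>\ell\}$. Since $f>a\ge\tau$, this set is nonempty, and so $N$ is supported. If $|A|>N$, then $|A|$ would also be supported. Hence $|A|=N$, and $|A|\ell=h$.

For $r\in A$, let $w_r=\min\{d_r,h\}-\ell$ be the service given to $r$ in Phase 2. Put $D=\sum_{r\in A}w_r-b$, so that Phase 2 ends at time $a+D$.

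If $D\le0$, then Phase 2 is over by time $a$. Some user is unfinished at that time, and any such user has received at least $h$. By (11), $S^a\ge h$, which implies (10).

Suppose then that $D>0$. This forces $\ell<h$, so $w_r\in(0,h]$ for all $r\in A$. Let $\bar q_r$ be the probability that the Phase 2 visit to $r\in A$ ends after time $a$. This happens exactly when the Phase 2 work following $r$ is less than $D$. Applying Lemma 5 to the reversed order, we get $\bar q_s\le\theta\bar q_r$ for all $r,s\in A$. Consequently:

$$\ell\sum_{r\in A}\bar q_r\ge\frac h\theta\,\bar q_s,\qquad s\in A.\tag{14}$$

A user in $A$ whose visit ends after time $a$ is unfinished at time $a$, and has received at least $\ell$. Two cases remain.

If every request is at most $h$, then $q_r=\bar q_r$ for $r\in A$, and $q_r=0$ otherwise. So (10) follows from (11) and (14).

If $d_s>h$ for some $s$, then user $s$ is always unfinished at time $a$, because Phase 3 has not begun. With probability $1-\bar q_s$ his Phase 2 visit is over, and he has received $h$. By (11) and (14):

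$$S^a\ge\ell\sum_{r\in A}\bar q_r+h(1-\bar q_s)\ge\frac h\theta\,\bar q_s+h(1-\bar q_s)\ge\frac h\theta.$$

This proves (10), and the theorem. □

The proof shows the role of each phase. Phase 1 invests a total of $h$ in users who are still unfinished. Phase 2 gives those users nearly equal marginal prices. A user with a very large request may face a higher price, but postponing him to Phase 3 ensures that he supplies the missing surplus himself.

# 4 Efficiency Loss: Arbitrary Rules

We next show that a logarithmic loss is unavoidable for every cost function. For rates $0<y<x$ with $0<C(y)/y<C(x)/x$, let $k(x,y)>1$ be the ratio of the two average costs:

$$k(x,y)\triangleq\frac{C(x)/x}{C(y)/y}.$$

Such pairs exist under Assumption 2. Taking the infimum over all of them, define:

$$K(C)\triangleq\inf_{x,y}\ \frac xy\,k(x,y)\ln\frac{k(x,y)}{k(x,y)-1}.\tag{15}$$

**Theorem 6** *Suppose Assumption 2 holds. Then:*

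$$\limsup_{R\to\infty}\ \rho^*(R,C)\ln R\le K(C)<\infty.$$

The proof averages (4) over random requests. The integration by parts is in the spirit of Myerson [12]. A related logarithmic loss, for truthful mechanisms whose payments are wasted, was found by Hartline and Roughgarden [3].

*Proof.* Fix a pair $x,y$ as above. Write $k=k(x,y)$ and $\beta=\ln(k/(k-1))$. Let $\xi$ be any rule for $R$ users. All error terms below are uniform in $\xi$.

*Step 1: Choose a distribution of requests.* Put $L=\ln(R/\ln R)$ and $\varepsilon=\beta/L$, and define:

$$\underline d=\frac xR\cdot\frac{\varepsilon}{\varepsilon+e^\beta-1},\qquad\overline d=e^L\underline d\le\frac{x}{\ln R}.$$

Take $R$ large enough that $\varepsilon<1$ and $\overline d\le1$. Let the requests be independent, with values in $[\underline d,\overline d]$ and

$$\Pr(d_r\ge t)=(\underline d/t)^{1-\varepsilon},\qquad\underline d\le t\le\overline d.$$

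This distribution has an atom of mass $e^{\beta-L}$ at $\overline d$. Its mean is $\underline d\,(1+(e^\beta-1)/\varepsilon)=x/R$. Hence $f$ has mean $x$ and variance at most $x\overline d$, and $f\to x$ in probability.

Let $Z$ be the total request of the users with $d_r=\overline d$. The number of such users is binomial, with mean $e^\beta\ln R\to\infty$. Moreover:

$$\frac{\mathbb EZ}{\varepsilon}=\frac{xe^\beta}{\varepsilon+e^\beta-1}\to kx.$$

It follows that $\mathbb E|Z/\varepsilon-kx|\to0$.

*Step 2: Bound the average of $S$.* On $(\underline d,\overline d)$, the density of $d_r$ is $(1-\varepsilon)\Pr(d_r\ge t)/t$. For fixed $\mathbf d_{-r}$, taking expectations over $d_r$ alone gives:

$$\begin{aligned}\mathbb E\big[d_rp_r\mathbf 1\{d_r<\overline d\}\big]&=(1-\varepsilon)\int_{\underline d}^{\overline d}p_r(t,\mathbf d_{-r})\Pr(d_r\ge t)\,dt\\&=(1-\varepsilon)\big(\mathbb E\,\xi_r-\xi_r(\underline d,\mathbf d_{-r})\big).\end{aligned}$$

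Since charges are nonnegative, we conclude that:

$$\mathbb E\big[(d_rp_r-\xi_r)+\varepsilon\xi_r\big]\le\mathbb E\big[d_rp_r\mathbf 1\{d_r=\overline d\}\big].\tag{16}$$

Both integrands are nonnegative, by (3). Define the events $G=\{f\le2x\}$ and $G'=\{f\le2x+1\}$. The event $\{f-d_r\le2x\}$ depends only on $\mathbf d_{-r}$, contains $G$, and is contained in $G'$. Integrate (16) over this event and sum over $r$. Using (2), we obtain:

$$\mathbb E\big[(S+\varepsilon C(f))\mathbf 1_G\big]\le\mathbb E\big[PZ\,\mathbf 1_{G'}\big].\tag{17}$$

*Step 3: Compare with the maximal surplus.* On $G'$ we have $P\le C(2x+2)$, by (3). Divide (17) by $\varepsilon$, and use the limits from Step 1 together with $\Pr(G)\to1$:

$$\frac1\varepsilon\,\mathbb E[S\mathbf 1_G]\le\mathbb E\big[(kxP-C(x))\mathbf 1_G\big]+o(1).$$

By the definition of $k$:

$$kxP-C(x)=\frac{kx}y\big(Py-C(y)\big)\le\frac{kx}y\,C^*(P).$$

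Combining these relations with (4) yields:

$$\left(\frac{\rho(\xi)}\varepsilon-\frac{kx}y\right)\mathbb E\big[C^*(P)\mathbf 1_G\big]\le o(1).\tag{18}$$

By (2) and (3), $P\ge C(f)/f$. Hence $C^*(P)\ge yC(f)/f-C(y)$, and the expectation in (18) is at least $(k-1)C(y)-o(1)$. This is bounded away from zero, so $\rho(\xi)/\varepsilon\le kx/y+o(1)$.

Since $\varepsilon\ln R\to\beta$, the limit superior in the theorem is at most $\beta kx/y$. Taking the infimum over $x$ and $y$ completes the proof. □

**Corollary 7** *Suppose Assumption 2 holds. Then $\rho^*(R,C)=\Theta(1/\log R)$. If the elasticity $fC'(f)/C(f)$ is unbounded on $\{f:C(f)>0\}$, then:*

$$\lim_{R\to\infty}\rho^*(R,C)\ln R=1.$$

*Proof.* Theorem 4 gives $\liminf_R\rho^*(R,C)\ln R\ge1$, so the first assertion follows from Theorem 6.

Suppose the elasticity at $y$ is $\eta>1$, and take $x=(1+\eta^{-1/2})y$. Convexity gives $C(x)\ge(1+\eta^{1/2})C(y)$, so $k(x,y)\ge\eta^{1/2}$. As $\eta\to\infty$, the expression in (15) tends to $1$. □

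For the exponential cost of Example 1, the three-phase rule is therefore asymptotically optimal, whereas the serial rule guarantees only $1/R$.

The differentiability in Assumption 2 is needed. At a kink, a whole range of utilities can support the same equilibrium, and Moulin's bound of $1/R$ can be the best possible.

**Proposition 8** *Let $C(f)=(f^2-1)^+$. Then every rule satisfying Assumption 3 has $\rho(\xi)\le1/R$.*

*Proof.* Suppose $\rho(\xi)>1/R$. Let $O$ be the set of $\mathbf d$ with $f=1$ and $0<d_r<\rho(\xi)$ for all $r$. It is a nonempty, bounded, open subset of the hyperplane $f=1$, and all charges vanish on it.

Suppose $p_r(\mathbf d)>0$ for some $\mathbf d\in O$. Give user $r$ the linear utility of slope $p_r(\mathbf d)$, and give the others zero utility. Then $\mathbf d$ is a Nash equilibrium with surplus $d_rp_r(\mathbf d)$, while the maximal surplus is at least $p_r(\mathbf d)$. This contradicts $d_r<\rho(\xi)$. So all marginal prices vanish on $O$.

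Let $V\subset O$ be a closed ball of the hyperplane, with positive radius. Let $\mathbf e_r$ be the $r$th unit vector, and put $\mathbf v=(1/R,\dots,1/R)$. For small $\delta>0$ we have $V+\delta\mathbf v-\delta\mathbf e_r\subset O$ for all $r$. Since $C(1+\delta)\ge2\delta$, integrating (2) gives:

$$2\,\mathrm{vol}(V)\le\sum_r\int_V\frac{\xi_r(\mathbf d+\delta\mathbf v)}\delta\le\sum_r\int_O\frac{\xi_r(\mathbf d+\delta\mathbf e_r)}\delta.$$

Here the integrals are over $\mathbf d$, with respect to Lebesgue measure on the hyperplane. The last integrands are at most $2+\delta$, and tend to $p_r(\mathbf d)=0$ as $\delta\to0$. Dominated convergence gives a contradiction. □

# 5 Monomial Costs

When the elasticity is bounded, a rule tailored to the cost can improve the leading constant. In this section we show that the bound of Theorem 6 is exact for monomial costs of degree at least two.

Fix $B\ge1$. The function $\kappa\ln(1+1/\kappa)$ increases from $0$ to $1$ on $(0,\infty)$. Let $\kappa$ be the point at which it equals $B/(B+1)$, and put $k=\kappa+1$ and $\beta=\ln(k/\kappa)$.

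**Theorem 9** *Let $C(f)=f^{B+1}/(B+1)$, where $B\ge1$. Then:*

$$\lim_{R\to\infty}\rho^*(R,C)\ln R=\beta\,k^{1+1/B}.\tag{19}$$

*Furthermore, this limit is achieved by regular rules.*

*Proof.* The upper bound follows from Theorem 6, taking $x/y=k^{1/B}$.

For the lower bound, let $\psi(q)=q/(\kappa+q)$ and $g(f,z)=f^B\psi(z/f)$. With $Q$ as in Example 1, define $\xi(\mathbf 0)=\mathbf 0$ and, for $f>0$:

$$\xi_r(\mathbf d)=\int_0^{d_r}g(f,Q(t))\,dt.\tag{20}$$

*Step 1: The charges (20) form a regular rule.* Let $n(t)$ be the number of requests exceeding $t$, so that $Q'(t)=n(t)$ except at finitely many points. Then:

$$\sum_r\xi_r(\mathbf d)=\int_0^fg(f,z)\,dz=f^{B+1}(1-\kappa\beta)=C(f).$$

The charges are nonnegative and continuous. Write $\psi$ for $\psi(z/f)$, and use subscripts for partial derivatives of $g$. From $q\psi'(q)=\psi(q)(1-\psi(q))$ we get:

$$g_f=f^{B-1}\psi\,(B-1+\psi),$$

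$$g_{ff}=f^{B-2}\big[(B-1)\psi(B-1+\psi)-\psi(1-\psi)(B-1+2\psi)\big]\ge-\frac{2g_f}f.$$

Thus $g$ is nondecreasing in both arguments, and $\xi_r(\mathbf d)\ge\int_0^{d_r}g(d_r,t)\,dt=C(d_r)$.

For $t\le d_r$, the value $Q(t)$ does not depend on $d_r$. Hence:

$$p_r(\mathbf d)=g(f,Q(d_r))+\int_0^{d_r}g_f(f,Q(t))\,dt.\tag{21}$$

This is continuous and piecewise continuously differentiable in $d_r$. Where its derivative exists, that derivative is at least

$$2g_f(f,Q(d_r))+\int_0^{d_r}g_{ff}(f,Q(t))\,dt\ \ge\ 2\Big(1-\frac{d_r}f\Big)g_f(f,Q(d_r))\ \ge\ 0,$$

because $g_f$ is nondecreasing in $z$. So $\xi_r$ is convex in $d_r$.

*Step 2: Verify (4).* Both $S$ and $C^*(P)=\frac B{B+1}P^{1+1/B}$ are homogeneous of degree $B+1$ in $\mathbf d$. We may therefore take $f=1$. Since $0\le g_f\le B$, equation (21) gives:

$$P\le\frac1k+B\max_rd_r,$$

$$S\ge\sum_r\int_0^{d_r}\big[\psi(Q(d_r))-\psi(Q(t))\big]dt=\int_0^1t\,n(t)^2\,\psi'(Q(t))\,dt.\tag{22}$$

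The equality in (22) is an integration by parts.

Fix $\delta\in(0,1)$. If $\max_rd_r>\delta$, then $S\ge\psi'(1)\delta^2/2$ and $P\le B+1$. In this case $S/C^*(P)$ is bounded below by a positive constant that does not depend on $R$.

Otherwise, $P\le1/k+B\delta$. We have $Q(\delta/R)\le\delta$ and $Q(1)=1$. Applying the Cauchy-Schwarz inequality to (22) on the interval $[\delta/R,1]$ gives:

$$S\ln\frac R\delta\ge\left(\int_{\delta/R}^1n(t)\sqrt{\psi'(Q(t))}\,dt\right)^2\ge\left(\int_\delta^1\sqrt{\psi'(q)}\,dq\right)^2=\kappa\ln^2\frac k{\kappa+\delta}.$$

By Proposition 2:

$$\liminf_{R\to\infty}\rho(\xi)\ln R\ge\frac{B+1}B\cdot\frac{\kappa\ln^2\big(k/(\kappa+\delta)\big)}{(1/k+B\delta)^{1+1/B}}.$$

Letting $\delta\to0$ and using $\kappa\beta=B/(B+1)$ gives (19). □

For quadratic cost, $\kappa\approx0.398$, and the limit (19) is approximately $2.455$. By Example 1, the serial rule then has the optimal order, but attains only about $81\%$ of the best guarantee as $R\to\infty$.

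# 6 General Networks

We now consider the network model of [4], with users choosing rates. Each link $j$ has a cost $C_j$. Each user $r$ has a finite set of paths, and each path $q$ is a nonempty set of links. We write $q\in r$ if path $q$ belongs to user $r$.

User $r$ chooses a rate $y_q\ge0$ for each $q\in r$. His request at link $j$ is then

$$x_{jr}=\sum_{q\in r:\,j\in q}y_q.$$

Each link applies the three-phase rule for its own cost, with $m=2\sqrt{H_R}$, to the vector $\mathbf x_j=(x_{j1},\dots,x_{jR})$. Denote the resulting charges by $\xi_{jr}(\mathbf x_j)$. The payoff of user $r$ is

$$U_r\Big(\sum_{q\in r}y_q\Big)-\sum_j\xi_{jr}(\mathbf x_j).$$

The aggregate surplus, $\text{surplus}(\mathbf y)$, is the total utility minus $\sum_jC_j(\sum_rx_{jr})$.

**Theorem 10** *Suppose Assumption 1 holds and each $C_j$ satisfies Assumption 2. Then the network game has a Nash equilibrium. For every Nash equilibrium $\mathbf y$ and every $\overline{\mathbf y}\ge0$:*

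$$\text{surplus}(\mathbf y)\ge\frac1{(\sqrt{H_R}+2)^2}\cdot\text{surplus}(\overline{\mathbf y}).$$

*Proof.* By Proposition 3, each payoff is continuous, and concave in the user's own rates. If $j\in q$ and $q\in r$, then user $r$ pays at least $C_j(y_q)$. All rates may therefore be restricted to a compact interval, and existence follows as in Proposition 1.

Let $\mathbf y$ be a Nash equilibrium. Let $p_{jr}$, $S_j$, and $P_j$ be the quantities of Section 2 at link $j$, evaluated at $\mathbf x_j$. Put

$$u_r=U_r\Big(\sum_{q\in r}y_q\Big)-\sum_jp_{jr}x_{jr}.$$

Let $\overline x_{jr}$ be the requests induced by $\overline{\mathbf y}$. Moving user $r$ a small distance toward $\overline{\mathbf y}$, as in the derivation of (5), gives:

$$U_r\Big(\sum_{q\in r}\overline y_q\Big)\le u_r+\sum_jp_{jr}\overline x_{jr}.$$

The choice $\overline{\mathbf y}=\mathbf 0$ shows that $u_r\ge0$. The bound is linear in the link requests, so the links separate:

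$$\text{surplus}(\overline{\mathbf y})\le\sum_ru_r+\sum_jC_j^*(P_j),\qquad\text{surplus}(\mathbf y)=\sum_ru_r+\sum_jS_j.$$

The proof of Theorem 4 established (4) for every vector of requests. Applying it at each link completes the proof. □

The budget is balanced at each link separately, and the bound does not depend on the topology. By Corollary 7, it is asymptotically optimal already for a network with one link.

# 7 Conclusion

We have determined how much efficiency a balanced budget costs in the demand game. For every cost satisfying Assumption 2, the best guarantee is of order $1/\log R$. The three-phase rule achieves $(1-o(1))/\ln R$ for all of these costs (Theorems 4 and 10), and this constant cannot be improved in general (Corollary 7). The constant guarantee of [4] thus has no counterpart among the rules of Assumption 3.

Several questions remain. We have shown that $K(C)$ is the exact constant for costs of unbounded elasticity and for monomials of degree at least two, but we do not know whether it is exact for every cost. We also do not know the optimal rule for a fixed number of users. Finally, our impossibility results concern the worst equilibrium, and assume that charges are convex in a user's own request. We make no claim about nonconvex rules, or about mechanisms with richer messages such as those of implementation theory [6].
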